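\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rmod}{\mathsf{mod}\text{-}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{A noncommutative Beilinson Theorem\\ for quivers with three vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

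\begin{document}

\maketitle

\begin{abstract}
By a theorem of Minamoto, the $N$-Kronecker quiver is derived equivalent to a noncommutative projective line. We extend this to the quiver with three vertices, $a$ and $b$ arrows, and $c$ very general relations: it is derived equivalent to $\qgr R$ for a coherent regular algebra $R$ of dimension three. If the three numbers are ordered so that $a\le b\le c$, this holds whenever $a\ge c/b+N_0$, where $N_0$ is an absolute constant, while $R$ is never regular if $a\le c/b$. The proof rests on a necessary and sufficient condition for coherence in terms of Hilbert functions.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Beilinson's Theorem \cite{Be} identifies the derived category of $\PP^n$ with that of a quiver with $n+1$ vertices and commutativity relations. Conversely, one may start from a quiver with relations and look for a noncommutative projective scheme with the same derived category. For two vertices the answer is the theorem of Minamoto \cite[Theorem 0.1]{Mi1}, also obtained by Van den Bergh and Piontkovski (see \cite{Pi1}). If $A$ is the path algebra of the $N$-Kronecker quiver and $N\ge2$, then
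\[
D^b(\rmod A)\cong
D^b\Bigl(\qgr k\langle X_1,\dots,X_N\rangle/\bigl(\textstyle\sum_iX_i^2\bigr)\Bigr).
\]

Here we treat three vertices, with arbitrary numbers of arrows and relations. Let $V_0,V_1,V_2$ be vector spaces of positive dimensions $n_0,n_1,n_2$, with indices read modulo $3$, and let $w\in V_0\otimes V_1\otimes V_2$. By cyclic rotation we view $w$ in $V_j\otimes V_{j+1}\otimes V_{j+2}$ for every $j\in\Z$. Contraction with $V_{j+2}^*$ gives a subspace $W_j\subset V_j\otimes V_{j+1}$. Let $A_w$ be the path algebra of
\[
0\xrightarrow{\ V_0\ }1\xrightarrow{\ V_1\ }2
\]
modulo the relations $W_0$. Let $R_w$ be the path algebra of
\[
\cdots\xrightarrow{\ V_2\ }0\xrightarrow{\ V_0\ }1\xrightarrow{\ V_1\ }2
\xrightarrow{\ V_2\ }3\xrightarrow{\ V_0\ }\cdots
\]
modulo all the $W_j$. The $R_w$-modules are the graded modules over the Jacobian algebra of the triangular quiver with potential $w$, graded so that only $V_2$ has degree one; its degree zero part is $A_w$. The cubic tensor $w$ takes the place of the quadratic tensor $\sum_iX_i^2$. We call $R_w$ \emph{regular} if it is $3$-Calabi--Yau (Definition \ref{regular}).

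Our main theorem reads as follows. A property holds for \emph{very general} $w$ if it holds on a nonempty intersection of countably many Zariski open sets. We put
\[
\Delta=n_0n_1n_2-n_0^2-n_1^2-n_2^2 .
\]

\begin{theorem}[Theorem \ref{main2}]\label{main}
There is an absolute constant $N_0$ with the following property. Let $k$ be an algebraically closed field, and let $a\le b\le c$ be the numbers $n_0,n_1,n_2$ in increasing order.
\begin{itemize}
\item[(1)] If $a\ge c/b+N_0$, then for very general $w$ the algebra $R_w$ is regular and coherent on both sides, and there is an equivalence of triangulated categories
\[
D^b(\rmod A_w)\cong D^b(\qgr R_w).
\]
\item[(2)] If $\Delta<0$, in particular if $a\le c/b$, then $R_w$ is not regular for any $w$.
\end{itemize}
\end{theorem}

Thus, whatever $b$ and $c$ are, at most $N_0$ values of $a$ remain undecided.

The difficulty lies in coherence. Minamoto's theorem was extended to representation infinite path algebras in \cite{Mi2} and to bimodule species in \cite{CN1}, where the coordinate rings still have dimension two. In higher dimension, Minamoto and Mori \cite[Theorem 4.14]{MM} obtain the equivalence for regular algebras which are assumed to be coherent. G\'elinas \cite{Ge} showed that this assumption can fail in every dimension at least four. In dimension three we characterize it numerically. For a right $R_w$-module $I$ set
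\begin{equation}\label{chi}
\chi_j(I)=n_{j+1}\dim I_j-(n_{j-1}n_{j+1}-n_j)\dim I_{j-1}+n_{j-1}\dim I_{j-2}.
\end{equation}

\begin{theorem}\label{criterion}
Suppose that $R_w$ is regular and $\Delta>0$. Then $R_w$ is right coherent if and only if the sequence $(\chi_j(I))_j$ is bounded below for every finitely generated submodule $I$ of every $e_iR_w$. In that case $D^b(\rmod A_w)\cong D^b(\qgr R_w)$.
\end{theorem}

The closest earlier results concern particular triples. The triple $(3,3,3)$ gives the noncommutative planes of \cite{ATV,BP}. Coherence was proved for an algebra of type $(7,7,7)$ in \cite{Sm}, for certain Ore extensions of type $(n,n,n)$ in \cite{HVZ}, and for noncommutative Grassmannians of codimension two in \cite{Pi2}. Chan and Nyman \cite{CN2,CN3} construct non-noetherian regular algebras of this kind from helices on elliptic curves.

To prove Theorem \ref{main} we construct one special tensor $w_0$ whose algebra has a module resembling the coordinate ring of a line. This module has projective dimension at most one, and so it forces linear inequalities on the Hilbert functions of all right ideals. The inequalities pass from $w_0$ to very general $w$, and Theorem \ref{criterion} turns them into coherence. The use of modules of projective dimension one to prove coherence goes back to Polishchuk \cite{Po} and Piontkovski \cite[Proposition 3.2]{Pi1}. The proof of Theorem \ref{criterion} is a count in the spirit of Golod and Shafarevich \cite{GS}.

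We do not settle whether (1) holds for all triples with $\Delta\ge0$, nor whether it holds on a Zariski open set of tensors. We make no attempt to optimize $N_0$.

Section 1 collects the definitions and two lemmas of linear algebra. Theorem \ref{criterion} is proved in Section 2, and Theorem \ref{main} in Section 3.

\section{Preliminaries}

Throughout, $k$ is algebraically closed. We write $R=R_w$ and $A=A_w$.

\subsection{Regular Algebras and Their Projective Schemes}

The algebra $R=\bigoplus_{i\le j}e_iRe_j$ is a $\Z$-algebra in the sense of \cite{BP,Po}. A right module $M=\bigoplus M_j$ has structure maps $M_j\otimes V_j\to M_{j+1}$, and a left module $E$ has structure maps $V_j\otimes E_{j+1}\to E_j$. Put $P_i=e_iR$, and let $S_i$ be the simple module at $i$, on either side. A right module with finite dimensional components which vanish for $j\ll0$ has a minimal projective resolution, in each term of which every $P_j$ occurs finitely often. For such a term $F$, we write $F^{\le j}$ for the summand generated in degrees at most $j$.

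The algebra $R$ is \emph{right coherent} if the finitely generated submodules of all $P_i$ are finitely presented. Then the category $\gr R$ of finitely presented right modules is abelian, and $\qgr R$ is its quotient by the finite dimensional modules \cite{Po}.

Let $\K$ be the usual bimodule complex of the potential $w$ (see \cite{Bo}), with terms
\begin{align*}
\K_0&=\textstyle\bigoplus_jRe_j\otimes e_jR, &
\K_1&=\textstyle\bigoplus_jRe_j\otimes V_j\otimes e_{j+1}R,\\
\K_2&=\textstyle\bigoplus_jRe_j\otimes V_{j+2}^*\otimes e_{j+2}R, &
\K_3&=\textstyle\bigoplus_jRe_j\otimes e_{j+3}R .
\end{align*}
The sequence $\K_2\to\K_1\to\K_0\to R\to0$ is always exact. Up to signs, $M\otimes_R\K\otimes_RS_{j+3}$ and $S_j\otimes_R\K\otimes_RE$ are the complexes
\begin{align*}
K_j(M):&\quad 0\to M_j\xrightarrow{\ \iota\ }M_{j+1}\otimes V_j^*
\xrightarrow{\ H\ }M_{j+2}\otimes V_{j+2}\xrightarrow{\ \pi\ }M_{j+3}\to0,\\
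K^j(E):&\quad 0\to E_{j+3}\to V_{j+2}^*\otimes E_{j+2}\to V_j\otimes E_{j+1}\to E_j\to0,
\end{align*}
placed in homological degrees $3,2,1,0$. Here $\iota$ and $\pi$ are given by the action, and $H$ is $w$, regarded as a matrix with entries in $V_{j+1}$. The complex $K^j(M^*)$ is dual to $K_j(M)$.

\begin{define}\label{regular}
The algebra $R$ is \emph{regular} if $\K$ is a resolution of $R$.
\end{define}

By Nakayama's lemma this means that $K_j(P_i)$ is exact for $j\ne i-3$. If $R$ is regular, then all modules have projective dimension at most $3$, and $K_j(M)$ computes $\Tor_*(M,S_{j+3})$. Moreover $\Hom(S_j\otimes_R\K,P_i)\cong K_j(P_i)$, so
\begin{equation}\label{gor}
\Ext^*(S_j,P_i)=0\qquad\text{for } j\ne i-3.
\end{equation}

The next proposition is the analogue of \cite[Theorem 4.14]{MM} in our setting.

\begin{prop}\label{beil}
If $R$ is regular and right coherent, then $D^b(\rmod A)\cong D^b(\qgr R)$.
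\end{prop}

\begin{proof}
The algebra $A=\End(P_0\oplus P_1\oplus P_2)$ has finite global dimension. Hence $e_iA\mapsto P_i$ defines an exact functor $D^b(\rmod A)\to D^b(\qgr R)$.

By \cite[Theorem 3.2]{Miy}, $D^b(\qgr R)$ is the Verdier quotient of $D^b(\gr R)$ by the complexes $T$ with finite dimensional cohomology. For such a $T$ we have $\Hom((P_i)_{\ge m},T[*])=0$ when $m\gg0$. Therefore
\[
\Hom_{D^b(\qgr R)}(P_i,P_j[p])=\varinjlim_m\Ext^p((P_i)_{\ge m},P_j).
\]
For $0\le i,j\le2$ this equals $\Ext^p(P_i,P_j)$ by (\ref{gor}). Thus the functor is fully faithful. The resolutions of the $S_j$ show that its essential image contains all $P_j$. Every object of $\gr R$ has a finite resolution by finitely generated projectives, so the functor is essentially surjective.
\end{proof}

Put $\delta_j=n_{j+1}$, and let $q_j(M)$ be the Euler characteristic of $K_{j-3}(M)$:
\[
q_j(M)=\dim M_j-n_{j-1}\dim M_{j-1}+n_j\dim M_{j-2}-\dim M_{j-3}.
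\]
If $M_j=0$ for $j\ll0$, comparing coefficients with (\ref{chi}) gives
\begin{equation}\label{sum}
\chi_n(M)=\sum_{j\le n}\delta_jq_j(M).
\end{equation}

\subsection{Linear Matrices}

Fix vector spaces $Y_1,\dots,Y_4$ and, for each pair $\alpha\ne\beta$, five maps $f^i_{\beta\alpha}:Y_\alpha\to Y_\beta$. Put $Y=\bigoplus_\alpha Y_\alpha$. A \emph{sum} is a finite direct sum $\sP$ of copies of the $Y_\alpha$, and $|\sP|$ denotes its number of summands. By a map between sums we mean a $k[t]$-linear map between their extensions to $k[t]$. We view it as a block matrix, and call it
\begin{itemize}
\item \emph{constant} if its entries $Y_\alpha\to Y_\alpha$ lie in $k$ and all other entries vanish;
\item \emph{linear} if its entries $Y_\alpha\to Y_\alpha$ lie in $k+kt$ and its entries $Y_\alpha\to Y_\beta$, for $\alpha\ne\beta$, lie in $\sum_ikf^i_{\beta\alpha}$.
\end{itemize}
The sums and constant maps form a semisimple category, and \emph{summands} are taken in this category. A composite of a linear map with constant maps is linear. The linear maps $\sP\to\sQ$ are spanned by at most $5|\sP||\sQ|$ \emph{elementary} maps, namely those whose only nonzero entry is $1$, $t$ or some $f^i_{\beta\alpha}$.

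The first count in the following proof is the standard one for subrepresentations of a general representation \cite{Sch}.

\begin{lemma}\label{generic}
Let $\nu_1,\dots,\nu_4\in[1,2)$ be rational and let $n\ge1$. One can choose $m$, spaces $Y_\alpha$ of dimension $m\nu_\alpha$, and maps $f^i_{\beta\alpha}$, so that any two sums of equal dimension with at most $n$ summands are related by an invertible linear map not involving $t$.
\end{lemma}

\begin{proof}
There are finitely many pairs of sums, so it suffices to treat one pair for all large divisible $m$ and general $f$. After cancelling common summands, the pair is
\[
\sP=\bigoplus_\alpha Y_\alpha\otimes k^{p_\alpha},\qquad
\sQ=\bigoplus_\beta Y_\beta\otimes k^{q_\beta},\qquad
\sum\nu_\alpha p_\alpha=\sum\nu_\beta q_\beta,
\]
where $\alpha$ and $\beta$ run over disjoint sets. Choose general maps $g^i_{\beta\alpha}:k^{p_\alpha}\to k^{q_\beta}$. Let $\Xi_\alpha\subset k^{p_\alpha}$ be subspaces of dimensions $x_\alpha$, not all zero. Let $\Xi'_\beta\subset k^{q_\beta}$ be the span of their images, and $y_\beta$ its dimension. We claim that either $\sum\nu_\beta y_\beta>\sum\nu_\alpha x_\alpha$, or all $\Xi_\alpha$ and $\Xi'_\beta$ are the whole spaces.

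Put $x=\sum x_\alpha$, $x'=\sum(p_\alpha-x_\alpha)$, $y=\sum y_\beta$ and $y'=\sum(q_\beta-y_\beta)$. Mapping given subspaces $\Xi$ into given subspaces $\Xi'$ imposes $5xy'$ conditions on $g$, and the subspaces depend on at most $xx'+yy'$ parameters. Since $g$ is general, $5xy'\le xx'+yy'$. If $\sum\nu_\beta y_\beta\le\sum\nu_\alpha x_\alpha$, then $y\le2x$ and $x'\le2y'$. Hence $5xy'\le4xy'$, so $y'=0$ and $x'=0$. This proves the claim.

Now let $G_f=\sum f^i_{\beta\alpha}\otimes g^i_{\beta\alpha}$. For $0\ne\xi\in\sP$, take the smallest $\Xi_\alpha$ with $\xi\in\bigoplus Y_\alpha\otimes\Xi_\alpha$. The linear map $f\mapsto G_f\xi$ has image $\bigoplus Y_\beta\otimes\Xi'_\beta$. Thus $G_f\xi=0$ imposes $m\sum\nu_\beta y_\beta$ conditions on $f$. The vectors $\xi$ with given $x_\alpha,y_\beta$ form a set of dimension at most
\[
m\sum\nu_\alpha x_\alpha+\sum x_\alpha(p_\alpha-x_\alpha).
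\]
By the claim, this is at most the number of conditions when $m$ is large. So the variety of pairs $(f,\xi)$ with $\xi\ne0$ and $G_f\xi=0$ has dimension at most that of the space of all $f$. Its nonempty fibres have positive dimension. Hence $G_f$ is invertible for general $f$.
\end{proof}

From now on we assume that Lemma \ref{generic} has been applied with $n$ large enough for all the sums that occur.

\begin{lemma}\label{window}
Let $\iota:\sS\to\sB$ and $\pi:\sC\to\sT$ be linear maps, and let $\rho,\sigma$ be constant maps with $\rho\iota=1$ and $\pi\sigma=1$. Put $\sB_0=\ker\rho$, and let $\sC_0$ be a complement of $\im\sigma$. Suppose that $\sB'\cong\sC_0\oplus\sB''$ and $\sC'\cong\sB_0\oplus\sC''$ are sums such that
\[
\dim(\sB\oplus\sB')-\dim\sS=\dim(\sC\oplus\sC')-\dim\sT .
\]
Then there is a linear map $H$ for which
\[
0\to\sS\xrightarrow{(\iota,0)}\sB\oplus\sB'\xrightarrow{\ H\ }\sC\oplus\sC'\xrightarrow{(\pi,0)}\sT\to0
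\]
is exact. It is the direct sum of a map $\sB\to\sB_0\subset\sC'$, a map $\sB'\supset\sC_0\to\sC$, and an arbitrary invertible linear map $\sB''\to\sC''$.
\end{lemma}

\begin{proof}
The map $1-\iota\rho:\sB\to\sB_0$ is linear and surjective, with kernel $\im\iota$. The map $1-\sigma\pi:\sC_0\to\sC$ is linear and injective, with image $\ker\pi$. Finally $\dim\sB''=\dim\sC''$, so the third map exists by Lemma \ref{generic}.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

In this section $R$ is regular and $\Delta>0$. Put $D=n_0n_1n_2$. Fix $i$, and set $r_j=\dim(P_i)_j$ and $u_j=r_j/\delta_j$.

\begin{lemma}\label{growth}
For $j\ge i$ we have $u_j>0$ and $1-u_j/u_{j+1}\ge\Delta/D$.
\end{lemma}

\begin{proof}
By regularity and (\ref{sum}), $\chi_{j+1}(P_i)=\delta_i$ for $j\ge i$. This can be rewritten as
\[
\delta_{j+1}^2(u_{j+1}-u_j)=\delta_{j-1}^2(u_j-u_{j-1})+\Delta u_j+\delta_i .
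\]
Since $u_i>u_{i-1}=0$, induction shows that the $u_j$ increase and that $\delta_{j+1}^2(u_{j+1}-u_j)\ge\Delta u_j$. Hence $1-u_j/u_{j+1}\ge\Delta/(\Delta+\delta_{j+1}^2)\ge\Delta/D$.
\end{proof}

The following inequality says that second syzygies cannot cancel the relations of an ideal in its Hilbert function.

\begin{prop}\label{count}
Let $I\subset P_i$ be a submodule, and put $h_{p,j}=\dim\Tor_p(I,S_j)$. Then for every $n$,
\[
\chi_n(I)\le\sum_{j\le n}\delta_jh_{0,j}-\frac{\Delta}{D}\sum_{j\le n}\delta_jh_{1,j}.
\]
\end{prop}

\begin{proof}
Let $M=P_i/I$, and let $T$ be the sum of its finite dimensional submodules. The module $M/T$ has no simple submodule, so $\Tor_3(M/T,S_j)=0$ for all $j$. Thus $M/T$ has projective dimension at most $2$. The module $T$ is the union of a sequence of finite dimensional modules whose composition factors $S_j$ have $j\ge i$. Hence $\Ext^*(T,P_i)=0$ by (\ref{gor}). It follows that
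\[
\Ext^2(I,P_i)=\Ext^3(M,P_i)=0 .
\]

Let $0\to F_2\to F_1\to F_0\to I\to0$ be the minimal resolution. We have just shown that $\Hom(F_1,P_i)\to\Hom(F_2,P_i)$ is surjective. By minimality $F_2^{\le m}$ maps into $F_1^{\le m-1}$. Therefore
\[
\Hom(F_1^{\le m-1},P_i)\longrightarrow\Hom(F_2^{\le m},P_i)
\]
is surjective as well. Comparing dimensions, we obtain
\[
\Sigma_m:=\sum_{j\le m}(h_{1,j}-h_{2,j})r_j\ \ge\ h_{1,m}r_m
\qquad\text{for all }m .
\]
For $n\ge i$, summation by parts and Lemma \ref{growth} give
\begin{align*}
\sum_{j=i}^n\delta_j(h_{1,j}-h_{2,j})
&=\sum_{j=i}^{n-1}\Sigma_j\Bigl(\frac1{u_j}-\frac1{u_{j+1}}\Bigr)+\frac{\Sigma_n}{u_n}\\
&\ge\sum_{j=i}^n\delta_jh_{1,j}\Bigl(1-\frac{u_j}{u_{j+1}}\Bigr)
\ \ge\ \frac\Delta D\sum_{j=i}^n\delta_jh_{1,j}.
\end{align*}
Since $q_j(I)=h_{0,j}-h_{1,j}+h_{2,j}$, the proposition follows from (\ref{sum}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
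Let $I\subset P_i$ be finitely generated. If $R$ is right coherent, then $I$ has a finite resolution by finitely generated projectives, so $\chi_n(I)$ is eventually constant. If $I$ is not finitely presented, then $\chi_n(I)\to-\infty$ by Proposition \ref{count}. The derived equivalence is Proposition \ref{beil}.
\end{proof}

\begin{rem}
A connected graded Koszul algebra which is Gorenstein of global dimension three is defined by a twisted superpotential \textup{\cite{BSW}}. If it has $N$ generators, its $\Z$-algebra is some $R_w$ with $n_0=n_1=n_2=N$. So for $N\ge4$ it is graded right coherent if and only if
$\dim I_n-(N-1)\dim I_{n-1}+\dim I_{n-2}$
is bounded below for every finitely generated graded right ideal $I$.
\end{rem}

\section{Proof of Theorem \ref{main}}

\begin{define}
A \emph{test module} for $R$ is a left $R$-module $\mathbf E$ with the following properties.
\begin{itemize}
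\item[(a)] Each $\mathbf E_j$ is a graded free $k[s,t]$-module of rank $\mu\delta_j$, where $\mu>0$ does not depend on $j$. The algebra $R$ acts by $k[s,t]$-linear maps of degree zero.
\item[(b)] The generators of $\mathbf E_j$ have degree $j-1$ or $j$, and degree $j$ occurs.
\item[(c)] Every $K^j(\mathbf E)$ is exact in homological degrees $2$ and $3$.
\end{itemize}
\end{define}

\begin{prop}\label{test}
Suppose that $\Delta>0$ and that $R_{w_0}$ has a test module. Then $R_w$ is regular and right coherent for all $w$ in a countable intersection of Zariski open neighbourhoods of $w_0$.
\end{prop}

\begin{proof}
We first work with $R=R_{w_0}$. Let $E^n$ be the left module formed by the degree $n$ parts of the $\mathbf E_j$. It vanishes at the vertices $j\ge n+2$. Let $M$ be a right module with $M_j=0$ for $j\ll0$. Then $M\otimes_R\K\otimes_RE^n$ has a finite filtration with quotients $M_j\otimes K^j(E^n)$. Hence
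\begin{equation}\label{van}
H_p(M\otimes_R\K\otimes_RE^n)=0\qquad\text{for }p\ge2 .
\end{equation}

\emph{Regularity.} The augmented complex $e_i\K\to P_i$ consists of projective modules and is exact in degrees at most $1$. It is therefore homotopy equivalent to a minimal complex $G_3\to G_2$. By (\ref{van}), the map $G_3\otimes_R\mathbf E\to G_2\otimes_R\mathbf E$ is an isomorphism. If $P_j$ were a summand of $G_3$, then by minimality $\mathbf E_j$ would be a direct summand of the graded $k[s,t]$-module $G_2^{\le j-1}\otimes_R\mathbf E$. The latter is generated in degrees less than $j$, which contradicts (b). So $G_3=0$, and then $G_2=0$. Thus $R$ is regular.

\emph{Inequalities.} Write $\dim E^n_j=\mu\delta_j\phi^n_j$. By (b),
\[
\max(n-j+1,0)\le\phi^n_j\le\max(n-j+2,0),
\]
so that $0\le\phi^n_j-\phi^n_{j+1}\le2$. Let $I\subset P_i$ be any submodule. Applying (\ref{van}) to $P_i/I$ gives $\Tor_p(I,E^n)=0$ for $p\ge1$. Tensoring the minimal resolution of $I$ with $E^n$, we find
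$\sum_jq_j(I)\dim E^n_j=\dim(I\otimes_RE^n)\ge0$.
By (\ref{sum}) this says that
\begin{equation}\label{ineq}
\sum_j\chi_j(I)\,(\phi^n_j-\phi^n_{j+1})\ge0 .
\end{equation}

\emph{Passing to very general $w$.} For $m\ge0$, let $O_m$ be the set of $w$ such that $K_{j-3}(P_i)$ is exact whenever $0<j-i\le m$. By induction on $m$, the set $O_m$ is open, and the spaces $e_iR_we_j$ with $j-i\le m$ form vector bundles on it. Indeed, for $j-i=m+1$ the first three terms of $K_{j-3}(P_i)$ are vector bundles on $O_m$. Exactness at the first two terms is an open condition, and where it holds the cokernel $e_iR_we_j$ is a vector bundle. By periodicity only three values of $i$ matter.

The inequality (\ref{ineq}) involves only the image of $I$ in $P_i/(P_i)_{>n+1}$. For $m$ large, the submodules of this quotient with a given dimension vector form a projective scheme over $O_m$. Hence, for fixed $i$ and $n$, the condition that all submodules of $P_i$ satisfy (\ref{ineq}) defines an open neighbourhood of $w_0$ in $O_m$.

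Let $w$ lie in all these open sets. Then $R_w$ is regular. Suppose that a finitely generated $I\subset e_iR_w$ is not finitely presented. By Proposition \ref{count} there is $j_0$ such that $\chi_j(I)\le-1$ for $j\ge j_0$. The left side of (\ref{ineq}) is then at most $2\sum_{j<j_0}|\chi_j(I)|-\phi^n_{j_0}$. This is negative for large $n$, a contradiction.
\end{proof}

It remains to find $w_0$. We choose the module first and the tensor afterwards.

\begin{prop}\label{exist}
There is an absolute constant $N_0$ such that, if $(n_0,n_1,n_2)=(a,b,c)$ with $a\le b\le c$ and $a\ge c/b+N_0$, then for some $w_0$ both $R_{w_0}$ and its opposite algebra have a test module.
\end{prop}

Here the opposite algebra, with its vertices renumbered by $j\mapsto-j$, is the algebra of the reversed tensor.

\begin{proof}
All constants implied by $O(\ )$ are absolute and independent of $N_0$.

\medskip
\emph{Step 1. The spaces.}
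Choose an integer $l$, nonzero in $k$, with $b/(3a)\le l\le b/a$, and let $U=k^l$. Put
\[
\kappa=\lfloor c/b\rfloor-1,\qquad \kappa'=\lfloor c/a\rfloor-l
\qquad\text{if }c/b\ge101,
\]
and $\kappa=\kappa'=0$ otherwise. In the first case $\kappa\ge100$ and $\kappa'\ge100l$. In both cases
\begin{equation}\label{room}
a-\kappa\ge N_0,\qquad b-\kappa'\ge N_0l,\qquad
c-\kappa b\ge N_0l,\qquad c-\kappa'a\ge N_0l .
\end{equation}
Consider the rational numbers
\[
x_1=\frac b{la},\qquad x_2=\frac{c-\kappa b}{la},\qquad
x_3=1,\qquad x_4=\frac{c-\kappa'a}{la}.
\]
They lie in $[1,6]$ in the first case and in $[1,303]$ in the second. Choose a rational $\lambda\in[2,3]$ with $\lambda\sum x_\alpha\in\Z$. Write $\lambda x_\alpha=k_\alpha+\nu_\alpha$, with $k_\alpha$ a positive integer and $\nu_\alpha\in[1,2)$. Then $h=\sum\nu_\alpha$ is an integer less than $8$. Use these $\nu_\alpha$ in Lemma \ref{generic}. The sum $Y^{k_\alpha}\oplus Y_\alpha^h$ has dimension $mh\lambda x_\alpha$. Call these four sums $\sP,\sQ,\sP',\sQ'$, in this order. Each contains $Y$ and has $O(1)$ summands, fewer than $100$ in the first case. Set
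\begin{gather*}
X_0=\sP\otimes U,\qquad X_1=(\sP^{\kappa}\oplus\sQ)\otimes U,\qquad X_2=\sP',\\
X_1'=(\sP')^{\kappa'}\oplus(\sQ'\otimes U),
\end{gather*}
and $X_{j+3}=X_j$. The dimensions of $X_0,X_1,X_2$ are proportional to $(b,c,a)=(\delta_0,\delta_1,\delta_2)$, and $\dim X_1'=\dim X_1$.

We define an invertible linear map $J:X_1\to X_1'$ not involving $t$. In the second case $\sQ$ and $\sQ'$ have the same dimension; we replace $\sQ'$ by $\sQ$ and take $J=1$. In the first case write $\sQ=Y\oplus\sQ_1$ and $\sQ'=Y\oplus\sQ_1'$. Let $J$ be the direct sum of
\begin{itemize}
\item the identity of $Y\otimes U$;
\item a constant isomorphism from $\sQ_1\otimes U$ onto a summand of $(\sP')^{100l}$;
\item a constant isomorphism from a summand of $\sP^{100}\otimes U$ onto $\sQ_1'\otimes U$;
\item a map between the complements, given by Lemma \ref{generic}.
\end{itemize}
In both cases $J$ has the following properties.
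\begin{itemize}
\item[(J1)] Its restriction to $\sQ\otimes U$ is constant, and has nonzero components in only $O(l)$ copies of $\sP'$.
\item[(J2)] Its component in $\sQ'\otimes U$ is constant, and is nonzero on only $O(1)$ copies of $\sP\otimes U$.
\end{itemize}

\medskip
\emph{Step 2. The action.}
Let $g_1\in GL(U)$ be diagonal with distinct entries, and let $g_2$ be the cyclic permutation matrix. For general $\epsilon\in k$ consider the operator
\[
\Phi(T)=\epsilon(g_1Tg_1^{-1}-T)+g_2Tg_2^{-1}-T
\]
on $\End U=U^*\otimes U$. It preserves the diagonal and the off-diagonal matrices, and is invertible on the latter. Hence $\ker\Phi$ consists of the scalars, and $\im\Phi$ consists of the matrices of trace zero. As $l\ne0$ in $k$, we have $\End U=\ker\Phi\oplus\im\Phi$.

We divide a basis of each $V_j$ into \emph{bulk}, \emph{small} and \emph{idle} vectors. They act by maps $X_j[t]\to X_{j+1}[t]$ as follows.
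\begin{itemize}
\item $V_0$ has $\kappa$ bulk vectors, which act as the inclusions of the copies of $X_0$ in $X_1$. Its $O(1)$ small vectors act as $f\otimes g$, where $f:\sP\to\sQ$ is elementary and $g\in\{1,g_1,g_2\}$.
\item $V_1$ has $\kappa'$ bulk vectors, which act as $J$ followed by the projections to the copies of $\sP'$. Its $O(l)$ small vectors act as $J$ followed by the elementary maps $\sQ'\otimes U\to\sP'$.
\item $V_2$ has no bulk vectors. Its $O(l)$ small vectors act as the elementary maps $X_2\to X_0$.
\end{itemize}
The remaining basis vectors are idle and act as zero. By (\ref{room}), there are at least $N_0-O(1)$ idle vectors in $V_0$, and at least $(N_0-O(1))l$ in each of $V_1$ and $V_2$.

The action defines maps $\iota:X_j\to X_{j+1}^{n_j}$ and $\pi:X_{j+2}^{n_{j+2}}\to X_{j+3}$. We call a copy of $X_{j+1}$ or $X_{j+2}$ bulk, small or idle according to the basis vector which indexes it. A matrix $H:X_{j+1}^{n_j}\to X_{j+2}^{n_{j+2}}$ is \emph{admissible} if
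\begin{itemize}
\item[(i)] each entry is the action of an element of $V_{j+1}$;
\item[(ii)] each nonzero entry starts or ends in an idle copy;
\item[(iii)] the sequence $0\to X_j\xrightarrow{\iota}X_{j+1}^{n_j}\xrightarrow{H}X_{j+2}^{n_{j+2}}\xrightarrow{\pi}X_{j+3}\to0$ is exact over $k[t]$.
\end{itemize}

\medskip
\emph{Step 3. Admissible matrices.}
We apply Lemma \ref{window} once for each $j$ modulo $3$. Two observations serve in all three cases.

First, the constant inverses $\rho$ and $\sigma$ exist. The small vectors realize all constant maps between the sums concerned, the sums $\sP,\sQ,\sP',\sQ'$ contain $Y$, and $J$ is the identity on $Y\otimes U$.

Second, $\sS$, $\sB$ and $\sC$ will have $O(l)$ summands. By (\ref{room}), the idle copies in $\sB'$, and those in $\sC'$, will contain at least $(N_0-O(1))l$ copies of $Y$. So if $N_0$ is large we can choose $\sC_0\subset\sB'$ and $\sB_0\subset\sC'$ inside the idle copies, with room for a further copy of $\sS$ in each. We always do so.

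\smallskip
\emph{The case $j=1$.} Split $X_2^b=X_2^{\kappa'}\oplus\sB\oplus\sB'$ and $X_0^a=X_0^\kappa\oplus\sC\oplus\sC'$ into bulk, small and idle copies. Then $\iota=(1\oplus\iota_s)J$ and $\pi=1\oplus\pi_s$, with linear maps $\iota_s:\sQ'\otimes U\to\sB$ and $\pi_s:\sC\to\sQ\otimes U$. Both sides of the dimension condition in Lemma \ref{window} equal $(b-c/a)\dim X_2$. The lemma gives a linear map $H_s$, and $H=0\oplus H_s$ is admissible.

\smallskip
\emph{The case $j=0$.} Use $J$ to identify $X_1^a$ with $(\sP')^{\kappa'a}\oplus(\sQ'\otimes U)^a$, and write $\iota=(\iota_b,\iota_s)$ accordingly. This map is linear by (J1). By (J2), $\iota_s$ has nonzero components in only $O(1)$ copies of $\sQ'\otimes U$. Let $\sB$ be their sum, and $\sB'$ the sum of the other copies. In the target $(\sP')^c$ reserve $\kappa'a$ idle copies, and split the others into the small ones $\sC$ and the idle ones $\sC'$. We have $a\dim(\sQ'\otimes U)=(c-\kappa'a)\dim\sP'$. Hence Lemma \ref{window} applies to $\iota_s$ and $\pi$, with $\sS=\sT=X_0$, and gives a map $H_s$. Put
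\[
H(p_b,p_s)=(p_b-\iota_b\rho\,p_s,\ H_sp_s).
\]
Here the first component lies in the reserved copies, and $\rho$ is extended by zero on $\sB'$. Conditions (ii) and (iii) follow from the properties of $H_s$. Each entry $X_1'\to\sP'$ of $H$ is a scalar on every copy of $\sP'$ and is linear on $\sQ'\otimes U$. This gives (i).

\smallskip
\emph{The case $j=2$.} Put $\sS=\sP'\otimes U^*$. By adjunction in $U$, the maps $\iota$ and $\pi$ correspond to maps
\[
\iota^\flat:\sS\to\sP^c,\qquad
\pi^\flat=(\pi_b,\pi_s):\sP^{\kappa b}\oplus\sQ^b\to\sS .
\]
Thus $\iota$ is the restriction of $\iota^\flat\otimes1_U$ to $\sP'\otimes1\subset\sP'\otimes\End U$, and $\pi$ is $\pi^\flat\otimes1_U$ followed by the trace. The map $\iota^\flat$ is linear, and so is $\pi^\flat$ by (J2). By (J1), $\pi_s$ is nonzero on only $O(l)$ copies of $\sQ$. Let $\sC$ be their sum, and $\sC'$ the sum of the other copies. In $\sP^c$ reserve $\kappa b$ idle copies, and split the others into the small ones $\sB$ and the idle ones $\sB'$.

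We have $(c-\kappa b)\dim\sP=b\dim\sQ$. Hence Lemma \ref{window} applies to $\iota^\flat$ and $\pi_s$, and gives a map $H_s$. We choose its block $\sB''\to\sC''$ to have the identity $\sS_1\to\sS_2$ as a direct summand, where $\sS_1$ and $\sS_2$ are copies of $\sS$ inside the idle copies. Put
\[
H^\flat(p_b,p_s)=(p_b,\ H_sp_s-\sigma\pi_bp_b),
\]
where $p_b$ lies in the reserved copies. The sequence formed by $\iota^\flat,H^\flat,\pi^\flat$ is exact, and $H^\flat\otimes1_U$ satisfies (i) and (ii).

Let $\Psi=1_{\sP'}\otimes\Phi$, acting on $\sS\otimes U$. Define $H$ by adding to $H^\flat\otimes1_U$ the two maps
\[
\Psi\circ(\rho\otimes1):\sB\otimes U\to\sS_2\otimes U,\qquad
(\sigma\otimes1)\circ\Psi:\sS_1\otimes U\to\sC\otimes U .
\]
Condition (ii) still holds. So does (i), because $\Phi$ acts on the factor $U$ only through $1$, $g_1$ and $g_2$. The map $H$ is the direct sum of an isomorphism and of
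\[
\begin{pmatrix}0&\Psi\\ \Psi&1\end{pmatrix}:
(\iota^\flat\sS\oplus\sS_1)\otimes U\longrightarrow(\sigma\sS\oplus\sS_2)\otimes U .
\]
Since $\sS\otimes U=\ker\Psi\oplus\im\Psi$, this matrix has kernel $\ker\Psi\oplus0$ and image $\im\Psi\oplus(\sS_2\otimes U)$. By the description of $\ker\Phi$ and $\im\Phi$, we get $\ker H=\im\iota$ and $\im H=\ker\pi$. Hence (iii) holds.

\medskip
\emph{Step 4. The tensor.}
For $j=0,1,2$, lift the entries of the admissible matrix to $V_{j+1}$, lifting zero entries to zero. This gives a tensor $w^{(j)}$. Its relations $W_j$ and $W_{j+1}$ annihilate $X[t]=\bigoplus_{i\in\Z}X_i[t]$, because $H\iota=0$ and $\pi H=0$. Its relations $W_{j+2}$ do so as well, because by (ii) each of their monomials contains an idle vector.

Thus $X[t]$ is a right $R_w$-module for every $w$ in the span of the three tensors. The matrix of $w$ in $K_j(X(t))$ has rank at most $n_j\dim X_{j+1}-\dim X_j$ over $k(t)$, with equality for $w=w^{(j)}$. So for a general element $w_0$ of the span, all the complexes $K_j(X(t))$ are exact.

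\medskip
\emph{Step 5. The gradings.}
Consider the left $R_{w_0}$-module $X^*[t]$. The first map of $K^j(X^*[t])$ is the transpose of a surjection, so it is split injective. Since the complex is exact over $k(t)$, it is exact in degrees $2$ and $3$ over $k[t]$. For $\xi\in X_j^*[t]$ put
\[
\|\xi\|_j=
\begin{cases}
\deg\xi+j&\text{if }j\equiv0,2\pmod3,\\
\max(\deg\xi_b+j-1,\ \deg\xi_s+j)&\text{if }j\equiv1\pmod3,
\end{cases}
\]
where $\xi_b$ and $\xi_s$ are the restrictions of $\xi$ to $\sP^\kappa\otimes U$ and $\sQ\otimes U$. The bulk vectors and $J$ do not involve $t$. The elementary maps have degree at most one in $t$, and their span contains $t$ times every constant map. It follows that
\begin{equation}\label{norm}
\|\xi\|_{j+1}=\max_{v\in V_j}\|v\xi\|_j\qquad\text{for }\xi\in X_{j+1}^*[t].
\end{equation}
Let $\mathbf E_j=\bigoplus_n\{\xi\mid\|\xi\|_j\le n\}$, where $s$ acts by the inclusions and $t$ by multiplication. Conditions (a) and (b) are clear. By (\ref{norm}), the first map of $K^j(X^*[t])$ is strictly compatible with the filtrations, and (c) follows. So $\mathbf E$ is a test module.

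For the opposite algebra we apply the same argument to $X[t]$. The role of $(\xi_b,\xi_s)$ is played by the components of $Jp$ in $(\sP')^{\kappa'}$ and $\sQ'\otimes U$, for $p\in X_1[t]$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{theorem}[Theorem \ref{main}]\label{main2}
Let $N_0\ge3$ be as in Proposition \ref{exist}, and let $a\le b\le c$ be the numbers $n_0,n_1,n_2$ in increasing order. If $a\ge c/b+N_0$, then for very general $w$ the algebra $R_w$ is regular and coherent on both sides, and $e_iA_w\mapsto P_i$ induces an equivalence
\[
D^b(\rmod A_w)\xrightarrow{\ \sim\ }D^b(\qgr R_w).
\]
If $\Delta<0$, then no $R_w$ is regular.
\end{theorem}

\begin{proof}
Suppose that $a\ge c/b+N_0$. Then $abc\ge c^2+3bc$, so $\Delta>0$. Regularity and two-sided coherence are unchanged if we rotate the factors of $w$ or reverse their order. To prove them we may thus assume that $(n_0,n_1,n_2)=(a,b,c)$. Take $w_0$ from Proposition \ref{exist}, and apply Proposition \ref{test} to $R_{w_0}$ and to its opposite. All the resulting open sets contain $w_0$, so their intersection is nonempty. The equivalence follows from Proposition \ref{beil}.

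Now suppose that $\Delta<0$ and that $R_w$ is regular. The numbers $r_j=\dim(P_0)_j$ satisfy the invertible recurrence $q_j(P_0)=0$ for $j\ge1$. A direct calculation shows that the matrix which advances this recurrence by three steps has characteristic polynomial
\[
(T-1)\bigl(T^2-(2+\Delta)T+1\bigr).
\]
Put $y_n=r_{3n-1}$ for $n\ge0$. Then $y_{n+1}-(2+\Delta)y_n+y_{n-1}$ is independent of $n$. If $\Delta=-1$, the sequence $(y_n)$ is therefore periodic. If $\Delta\le-2$, it is bounded because $y_n\ge0$, and hence again periodic. Since $y_0=0$, some $r_j$ with $j>0$ vanishes. But $P_0$ is generated in degree $0$, so all later $r_j$ vanish too. Running the recurrence backwards gives $r_0=0$, which is absurd.
\end{proof}

\begin{rem}
The proof bounds the number of relations linearly in the number of generators. For $w$ as in Theorem \ref{main}(1) and a finitely generated $I\subset P_i$, the inequality \textup{(\ref{ineq})} shows that the eventual value of $\chi_n(I)$ is nonnegative. Hence, by Proposition \ref{count},
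\[
\sum_j\delta_j\dim\Tor_1(I,S_j)\ \le\ \frac{abc}{abc-a^2-b^2-c^2}\sum_j\delta_j\dim\Tor_0(I,S_j).
\]
\end{rem}

\end{document}
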